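\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fK}{\mathfrak K}
\newcommand{\US}{{\mathrm S_1^{d-1}}}
\newcommand{\SLR}{\operatorname{SL}(d,\R)}
\newcommand{\SLZ}{\operatorname{SL}(d,\Z)}
\newcommand{\ASLR}{\operatorname{ASL}(d,\R)}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\osig}{\overline\sigma}
\newcommand{\oPhi}{\overline\Phi}
\newcommand{\nbar}{\overline n}
\newcommand{\ve}{\varepsilon}

\title[The full range of power laws]{Free path lengths in Lorentz gases:\\ the full range of power laws}
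\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Lorentz gas in a union of $N$ incommensurable lattices, Marklof and Str\"ombergsson showed that the limiting density of the free path length decays like $\xi^{-N-2}$. We determine the real numbers $N$ for which some fixed scatterer configuration has such a tail: in every dimension $d\geq2$ they are exactly the numbers $N\geq1$. For $N>1$, every regularly varying tail of index $-N-2$ is attained by a countable union of shifted lattices which is an arbitrarily small perturbation of $\Z^d$. We also find the exact tail for an arbitrary finite union of shifted lattices, which answers a question of Palmer and Str\"ombergsson. The proofs combine equidistribution on homogeneous spaces with estimates in the cusp of the space of lattices and a monotonicity property of the limit density.
\end{abstract}

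\maketitle

\section{Introduction}

In the Lorentz gas \cite{Lor}, a point particle moves with unit speed among fixed balls of radius $\rho$. Their centres form a locally finite set $\cP\subset\R^d$, $d\geq2$, which does not depend on $\rho$. We say that $\cP$ has density $\nbar$ if
\begin{equation}\label{density}
\lim_{T\to\infty}T^{-d}\,\#(\cP\cap T\mathcal D)=\nbar\vol(\mathcal D)
\end{equation}
whenever $\mathcal D$ is bounded with boundary of measure zero. Unless stated otherwise, $\nbar=1$. Write $\cB^d_\rho$ for the open ball of radius $\rho$ about the origin, and put $\osig=\vol(\cB_1^{d-1})$. The free path length from the position $q$ in the direction $v\in\US$ is
\[
\tau_1(q,v;\rho)=\inf\{t>0: q+tv\in\cP+\cB^d_\rho\}.
\]
In the Boltzmann-Grad limit $\rho\to0$, lengths are measured in units of $\rho^{1-d}$. We call a probability density $\oPhi_\cP$ on $\R_{>0}$ the \emph{free path density} of $\cP$ if, for every $\xi>0$ and every absolutely continuous probability measure $\Lambda$ on $\R^d\times\US$,
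\begin{equation}\label{def}
\lim_{\rho\to0}\Lambda\{(Q,v):\rho^{d-1}\tau_1(\rho^{1-d}Q,v;\rho)\geq\xi\}
=F_\cP(\xi):=\osig\int_\xi^\infty(t-\xi)\,\oPhi_\cP(t)\,dt .
\end{equation}
This is the form in which the limit appears in kinetic theory \cite{MS24,PS}. The density $\oPhi_\cP$ describes flights between consecutive collisions (cf.\ Proposition \ref{prop:coll}), and $-F_\cP'$ describes flights from a generic point.

A typical realisation of a Poisson process has $\oPhi_\cP(\xi)=\osig e^{-\osig\xi}$ \cite{BBS,MS24}. For a lattice the limit exists by \cite{BZ,MS10}, and by \cite{MS11}
\begin{equation}\label{lattice}
\oPhi_\cP(\xi)\sim A_d\,\xi^{-3},\qquad A_d=\frac{2^{2-d}}{d(d+1)\zeta(d)}.
\end{equation}
Call a translate of a lattice a \emph{grid}. Marklof and Str\"ombergsson \cite{MS14} proved that a union of $N$ pairwise incommensurable grids satisfies
\begin{equation}\label{power}
\oPhi_\cP(\xi)\sim C\,\xi^{-(N+2)}\qquad(\xi\to\infty)
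\end{equation}
with $C>0$. Palmer and Str\"ombergsson \cite{PS} established the Boltzmann-Grad limit for every finite union of grids. They showed that $-F'_\cP(\xi)\asymp\xi^{-(N+1)}$, where $N$ is now the number of commensurability classes, and asked for an asymptotic formula. In all these results the exponent is an integer.

We will show that \emph{for a real number $N$, a configuration satisfying \eqref{power} exists if and only if $N\geq1$}. For $N>1$ we can prescribe the constant $C$, or replace it by any slowly varying function. The configurations are countable unions of grids from a single commensurability class, obtained by moving each point of $\Z^d$ by an arbitrarily small amount. The same construction gives decay rates between power laws and the exponential. Finally, we prove \eqref{power} for all finite unions of grids, with no incommensurability assumption.

The idea of the construction is to split $\Z^d$ into infinitely many periodic pieces and to shift them by rationally independent vectors. In the limit the pieces become independently translated subsets of one random lattice. A long flight is likely only if this lattice lies in widely spaced hyperplanes, as in \cite{MS11,Str}. The spacing required depends on how many pieces are dense enough to stop the particle, and we control this number through the densities of the pieces. The pieces imitate independent random subsets of a lattice; Lorentz gases in randomly marked lattices were studied by Marklof and Vinogradov \cite{MV}.

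The results are stated in Sections \ref{sec:free} and \ref{sec:tails}. The limit law is established in Section \ref{sec:equi}. The configurations are constructed in Section \ref{sec:constr}, and their tails are computed in Section \ref{sec:cusp}. Section \ref{sec:finite} treats finite unions, and Section \ref{sec:upper} rules out $N<1$.

\section{Free path length}\label{sec:free}

Vectors are row vectors. A set $W\subset\Z^d$ is \emph{periodic}, with period $D\in\Z_{>0}$, if $W+D\Z^d=W$. By a \emph{periodic partition} we mean a partition of $\Z^d$ into non-empty periodic sets $W_1,W_2,\ldots$ whose densities $\nbar_i$ sum to one. A \emph{displaced lattice} is a set
\begin{equation}\label{displaced}
\cP=\bigcup_{i=1}^\infty(W_i+\omega_i),
\end{equation}
where $(W_i)$ is a periodic partition, $\|\omega_i\|<\frac14$, and $1$ together with the first coordinates $\omega_{i,1}$ is linearly independent over $\Q$. Such a set has unit density, is uniformly discrete and relatively dense, and is a disjoint union of countably many grids.

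Let $\fZ_\xi=(0,\xi)\times\cB_1^{d-1}$. If $\mathcal Y\subset\R^d$ is invariant under a lattice of translations, let $c(\mathcal Y,\fK)$ be the probability that a uniformly random translate of $\mathcal Y$ meets the set $\fK$. Let $\Gamma_D\subset\SLZ$ be the principal congruence subgroup of level $D$, and $\mu_D$ the invariant probability measure on $\Gamma_D\backslash\SLR$. With $D$ a common period of $W_1,\ldots,W_I$, put
\begin{equation}\label{FI}
F_I(\xi)=\int_{\Gamma_D\backslash\SLR}\prod_{i=1}^I\bigl(1-c(W_iM,\fZ_\xi)\bigr)\,d\mu_D(M).
\end{equation}

\begin{thm}\label{thm:limit}
Every displaced lattice $\cP$ has a non-increasing free path density, and $F_\cP=\lim_{I\to\infty}F_I$. Furthermore, let $q\in\R^d$ be such that $1,\,\omega_{1,1}-q_1,\,\omega_{2,1}-q_1,\ldots$ are linearly independent over $\Q$. Then for every $\xi>0$ and every absolutely continuous probability measure $\lambda$ on $\US$,
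\begin{equation}\label{fixedq}
\lim_{\rho\to0}\lambda\{v:\rho^{d-1}\tau_1(q,v;\rho)\geq\xi\}=F_\cP(\xi).
\end{equation}
\end{thm}

The condition on $q$ excludes only countably many hyperplanes. The limit depends on the partition alone, so the shifts $\omega_i$ may be taken as small as we please.

We record why $\oPhi_\cP$ is the law of the flight between two collisions.

\begin{prop}\label{prop:coll}
Let $\cP$ be uniformly discrete with free path density $\oPhi_\cP$, and let $\mathcal D$ be a ball. Choose $y\in\cP\cap\rho^{1-d}\mathcal D$, $v\in\US$ and $z\in v^\perp\cap\cB^d_1$ uniformly at random. Let the particle leave the scatterer at $y$ in the direction $v$, from the point $y+\rho z+\rho(1-\|z\|^2)^{1/2}v$. Then $\rho^{d-1}\tau_1$ converges in distribution to the law with density $\oPhi_\cP$.
\end{prop}

\begin{proof}
Let $\pi_\rho(\xi)$ be the probability that $\rho^{d-1}\tau_1\geq\xi$. Let $\Lambda$ be uniform on $\mathcal D\times\US$, and let $\mathcal E$ be the event that the line $\rho^{1-d}(Q+tv)$ avoids the scatterers for $t\in[0,\xi]$ but meets one for some $t\in[-\delta,0]$. Applying \eqref{def} to $\Lambda$ and to its image under $(Q,v)\mapsto(Q-\delta v,v)$ gives $\Lambda(\mathcal E)\to F_\cP(\xi)-F_\cP(\xi+\delta)$.

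Now parametrize $\mathcal E$ by the last scatterer $y$, the exit data $v,z$, and the time $t$ since the exit. Then $dQ=\rho^{d(d-1)}dz\,dt$. The conditions $Q\in\mathcal D$ and $\rho^{d-1}y\in\mathcal D$ differ only for a proportion $O(\delta)$ of the scatterers. Hence
\[
\Lambda(\mathcal E)=\osig\int_0^\delta\pi_\rho(\xi+t)\,dt+O(\delta^2)+o(1)\qquad(\rho\to0).
\]
Since $\pi_\rho$ is monotone and $F_\cP'$ is continuous, $\pi_\rho(\xi)\to-F'_\cP(\xi)/\osig=\int_\xi^\infty\oPhi_\cP$.
\end{proof}

\section{Asymptotic tails}\label{sec:tails}

A positive measurable function $f$ is \emph{regularly varying of index} $\theta$ if $f(s\xi)/f(\xi)\to s^\theta$ as $\xi\to\infty$, for every $s>0$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $d\geq2$, let $N>1$ be real, and let $f$ be regularly varying of index $-(N+2)$. There is a periodic partition of $\Z^d$ such that every associated displaced lattice satisfies
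\[
\oPhi_\cP(\xi)\sim f(\xi)\qquad(\xi\to\infty).
\]
\end{thm}

In the other direction there is a bound which requires no arithmetic structure, stationarity or separation.

\begin{thm}\label{thm:upper}
If $\cP\subset\R^d$ is any locally finite set of unit density which has a free path density, then
\[
F_\cP(\xi)\leq\frac1{1+\osig\xi}\qquad\text{for all }\xi>0.
\]
\end{thm}

For a random affine lattice this inequality is due to Athreya \cite{Ath}, following Athreya and Margulis \cite{AM}, and we use their second moment method. Theorem \ref{thm:upper} concerns a fixed configuration and the macroscopic initial data in \eqref{def}. Heavier tails occur in the random models of \cite{FRST}, which lie outside this setting. Theorems \ref{thm:main} and \ref{thm:upper}, together with \eqref{lattice}, give:

\begin{cor}
Let $d\geq2$ and $N\in\R$. There is a set $\cP\subset\R^d$ of unit density whose free path density satisfies \eqref{power} for some $C>0$ if and only if $N\geq1$.
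\end{cor}

For $N>1$ every $C>0$ occurs. For $N=1$, Theorem \ref{thm:upper} gives $C\leq2/\osig^2$; we do not determine the largest possible constant in that case.

Faster decay can be prescribed up to polynomial factors.

\begin{thm}\label{thm:fast}
Let $\psi:[0,\infty)\to[0,\infty)$ be concave with $\psi(\xi)=o(\xi)$ as $\xi\to\infty$. There is a periodic partition of $\Z^d$ such that every associated displaced lattice satisfies
\[
\log F_\cP(\xi)=-\psi(\xi)+O(\log\xi)\qquad(\xi\to\infty).
\]
\end{thm}

Since $\oPhi_\cP$ is non-increasing, we have $\osig\oPhi_\cP(\xi)\leq2F_\cP(\xi-1)$ and $F_\cP(\xi)\leq2\osig\xi^2\oPhi_\cP(\xi)+2F_\cP(2\xi)$. So, for example, each $\theta\in(0,1)$ has a configuration with $\oPhi_\cP(\xi)=\xi^{O(1)}\exp(-\xi^\theta)$.

Our last result concerns finite unions. As in \cite{PS}, two grids $\mathcal L,\mathcal L'$ are \emph{commensurable} if $\mathcal L\cap(\delta\mathcal L'+x)$ is a grid for some $\delta>0$ and $x\in\R^d$.

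\begin{thm}\label{thm:finite}
Let $\cP$ be a finite union of grids, of unit density, and let $N$ be the number of commensurability classes among them. Then $\oPhi_\cP$ may be taken non-increasing, and then
\[
\oPhi_\cP(\xi)\sim\frac{N(N+1)A_d^N\,\osig^{N-1}}{2^N}\,\gamma_1\cdots\gamma_N\;\xi^{-(N+2)}\qquad(\xi\to\infty),
\]
where $\gamma_k>0$ is the constant \eqref{gamma} attached to the $k$th class.
\end{thm}

A class consisting of one grid of density $\nbar$ has $\gamma=1/\nbar$, so we recover the leading term in \cite[Theorem 2]{MS14}. Unlike that theorem, ours gives no error term.

\section{Equidistribution and monotonicity}\label{sec:equi}

Let $G=\SLR\ltimes(\R^d)^r$, with $(M,u)(M',u')=(MM',uM'+u')$. We view $u$ as an $r\times d$ matrix with rows $u_i$, and identify $M$ with $(M,0)$. Fix rotations $K(v)$ with $vK(v)=e_1$, depending smoothly on $v$ away from one point. Put $g_\rho=\operatorname{diag}(\rho^{d-1},\rho^{-1},\ldots,\rho^{-1})$. We use the following known result.

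\begin{thm}[Ratner, Shah]\label{thm:RS}
Let $\Gamma$ be a lattice in $G$ and $x\in\Gamma\backslash G$. There is an $\SLR$-invariant probability measure $\nu_x$ such that, for $v\in\US$ random with any absolutely continuous law, $xK(v)g_\rho$ converges in distribution to $\nu_x$ as $\rho\to0$. If $x\SLR$ is dense, then $\nu_x$ is the $G$-invariant probability measure.
\end{thm}

The closure of $x\SLR$ is homogeneous of finite volume by \cite{Rat}, and expanding horospheres equidistribute in it by \cite[Theorem 1.4]{Shah}. For the passage from horospheres to spheres see \cite[Section 5]{MS10} and \cite[Section 6]{MS14}; cf.\ also \cite{DMS,PS}.

\begin{lem}\label{lem:first}
Let $\mathcal Y$ be locally finite of density $\nbar$. Take initial data as in \eqref{def}, or as in \eqref{fixedq} with $q\notin\mathcal Y$. Then the probability of meeting $\mathcal Y+\cB_\rho^d$ within distance $\xi\rho^{1-d}$ is at most $\nbar\,\osig\xi+o(1)$ as $\rho\to0$.
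\end{lem}

\begin{proof}
By approximation in total variation, we may assume that the initial data have a continuous density of compact support. The expected number of scatterers met is then asymptotic to a Riemann sum, which tends to $\nbar\,\osig\xi$ by \eqref{density}. For fixed $q$ the summand is singular, of size $O(\rho^{d-1}\|y-q\|^{1-d})$. This is harmless: since $\#(\mathcal Y\cap(q+\cB^d_T))\ll T^d$ for all $T>0$, the points with $\|y-q\|\leq\delta\rho^{1-d}$ contribute $O(\delta)$.
\end{proof}

The next lemma will let us differentiate asymptotic formulas twice. For a single lattice, the monotonicity of the collision kernel in $\xi$ goes back to \cite{MS11}.

\begin{lem}\label{lem:mono}
Let $\Xi$ be a random locally finite subset of $\R^d$ of intensity $\nbar$, whose law is invariant under $\ASLR=\SLR\ltimes\R^d$. Suppose that the number of points in each bounded set has finite second moment, and that $F(\xi):=\PP(\Xi\cap\fZ_\xi=\emptyset)\to0$ as $\xi\to\infty$. Then $F(\xi)=\int_\xi^\infty(s-\xi)\phi(s)\,ds$, where $\phi\geq0$ is non-increasing and $\int_0^\infty\phi=\nbar\,\osig$.
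\end{lem}

\begin{proof}
The maps
\[
(t,u)\mapsto\bigl(a+st,\ s^{-1/(d-1)}u+b+tb'\bigr)\qquad(s>0,\ a\in\R,\ b,b'\in\R^{d-1})
\]
of $\R\times\R^{d-1}$ form a subgroup $\mathcal G$ of $\ASLR$. It acts simply transitively on the pairs $(x,y)$ with $x_1<y_1$, and preserves $dx\,dy$. Let $g_{x,y}\in\mathcal G$ send $x$ to $0$ and $y$ to $e_1$. For a measurable family $\mathcal E$ of point sets, the measure
\[
\E\sum_{x,y\in\Xi,\ x_1<y_1}1\{g_{x,y}(\Xi)\in\mathcal E\}\,\delta_{(x,y)}
\]
is locally finite and $\mathcal G$-invariant. By uniqueness of Haar measure it equals $m(\mathcal E)\,dx\,dy$, and this defines a finite measure $m$ on point sets.

By rotation invariance, the points of $\Xi$ almost surely have distinct first coordinates. Since $F(\xi)\to0$, the points in $\R\times\cB_1^{d-1}$ almost surely form a two-sided infinite sequence. Two of them, $x=(x_1,z)$ and $y=(x_1+s,w)$, are consecutive exactly when $g_{x,y}(\Xi)$ avoids
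\[
\mathfrak C(s,z,w)=\bigl\{(t,u):0<t<1,\ u\in s^{1/(d-1)}\bigl(\cB_1^{d-1}-(1-t)z-tw\bigr)\bigr\}.
\]
Each ball $\cB_1^{d-1}-(1-t)z-tw$ contains the origin, so $\mathfrak C(s,z,w)$ increases with $s$. Hence
\[
\phi(s)=\int_{\cB_1^{d-1}}\int_{\cB_1^{d-1}}m\{\mathcal Y:\mathcal Y\cap\mathfrak C(s,z,w)=\emptyset\}\,dz\,dw
\]
is non-increasing, and consecutive pairs have intensity $\phi(s)\,dx_1\,ds$. Every point has one successor, so $\int\phi=\nbar\,\osig$. Finally, $\fZ_\xi$ contains no point exactly when some consecutive pair, necessarily unique, has $x_1\leq0$ and $x_1+s\geq\xi$. This gives the formula for $F$.
\end{proof}

For a random grid with $\ASLR$-invariant law and fixed density, the number of points in a set has variance equal to its mean; see \cite{Ath}. By Chebyshev's inequality, the moment and decay hypotheses of Lemma \ref{lem:mono} therefore hold for finite unions of such grids.

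\begin{proof}[Proof of Theorem \ref{thm:limit}]
We first treat $\cP_I=\bigcup_{i\leq I}(W_i+\omega_i)$. Take $r=I$ and $\Gamma=\Gamma_D\ltimes(D\Z^d)^I$. The set $\Xi(M,u)=\bigcup_{i\leq I}(W_iM+u_i)$ depends only on $\Gamma(M,u)$. We have $\cP_I-q=\Xi(x)$ for $x=\Gamma(1,\alpha)$, where $\alpha_i=\omega_i-q$.

We claim that $x\SLR$ is dense. It contains $\Gamma(M,(\alpha+m)\gamma M)$ for all $M\in\SLR$, $\gamma\in\Gamma_D$ and $m\in(D\Z^d)^I$. So it suffices to show that $\alpha\Gamma_D$ is dense modulo $D$. The group $\Gamma_D$ allows us to add any integer multiple of $D$ times one column to another column. By Kronecker's theorem, the closure of $\alpha\Gamma_D$ thus contains every matrix with the same first column as $\alpha$. Repeating the argument with the second column, we see that it contains every matrix whose second column has entries which, together with $1$, are rationally independent. These matrices are dense, which proves the claim.

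The event $\rho^{d-1}\tau_1\geq\xi$ says that $\Xi(xK(v)g_\rho)$ avoids a certain set lying between $\fZ_\xi$ and $(-\rho^d,\xi+\rho^d)\times\cB_1^{d-1}$. Under the $G$-invariant measure, the $u_i$ are independent and uniform modulo $D\Z^dM$ given $M$. In particular $\Xi$ almost surely avoids the boundary of a given cylinder, and $\PP(\Xi\cap\fZ_\xi=\emptyset)=F_I(\xi)$. Theorem \ref{thm:RS} now gives \eqref{fixedq} for $\cP_I$, with limit $F_I(\xi)$.

If $(Q,v)$ has law $\Lambda$, then $(\rho^{1-d}Q\bmod D,\,v)$ converges in total variation to the product of the uniform measure and the law of $v$. Integrating \eqref{fixedq} over $q$ therefore gives the same limit for the initial data in \eqref{def}.

The set $\cP\setminus\cP_I$ has density $\sum_{i>I}\nbar_i$, which tends to zero. By Lemma \ref{lem:first}, both limits exist for $\cP$ and equal the decreasing limit $F=\lim F_I$.

By Lemma \ref{lem:mono}, $F_I''=\phi_I$ is non-increasing. Since $\int s\phi_I(s)\,ds=1$, we have $\phi_I(s)\leq2/s^2$. Helly's theorem shows that $F''=\phi$ in the sense of distributions, with $\phi\geq0$ non-increasing. As $F$ is convex and tends to zero, $F(\xi)=\int_\xi^\infty(s-\xi)\phi(s)\,ds$. Finally $1-F_I(\xi)\leq1-F(\xi)\leq\osig\xi$ and $-F_I'(0+)=\osig\sum_{i\leq I}\nbar_i$. Hence $\int\phi=-F'(0+)=\osig$, and $\oPhi_\cP=\phi/\osig$ is a probability density.
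\end{proof}

\section{Construction of the partitions}\label{sec:constr}

Call a finite set $\mathcal A\subset\Z^d$ \emph{convex} if it contains all integer points of its convex hull. We need periodic sets which meet convex sets about as often as independent random sets do.

\begin{lem}\label{lem:colour}
Let $p_1,\ldots,p_J>0$ have sum at most one, and let $\ve>0$. There are disjoint periodic sets $E_1,\ldots,E_J\subset\Z^d$ such that, for every $j$ and every convex $\mathcal A$, the density of $\mathcal A-E_j$ differs from $1-(1-p_j)^{\#\mathcal A}$ by at most $\ve$.
\end{lem}

\begin{proof}
Choose $n$ with $(1-p_j)^n\leq\ve/2$ for all $j$, and let $D>n$. Independently for each element of $(\Z/D\Z)^d$, assign it to $E_j$ with probability $p_j$, and to none of the sets with the remaining probability.

Let $\mathcal A'\subset(\Z/D\Z)^d$ have at most $n$ elements. The density of $\mathcal A'-E_j$ has mean $1-(1-p_j)^{\#\mathcal A'}$, and changes by at most $nD^{-d}$ when one element is reassigned. By the bounded differences inequality \cite{McD}, it deviates from its mean by more than $\ve/2$ with probability at most $2\exp(-\ve^2D^d/(2n^2))$. There are at most $J(D^d+1)^n$ pairs $(j,\mathcal A')$. For large $D$ we can therefore fix an assignment for which no such deviation occurs.

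A convex set with at most $n$ points injects into $(\Z/D\Z)^d$, because the segment between two distinct congruent points contains at least $D+1$ integer points. This proves the lemma for such sets. A larger convex set contains a convex set with exactly $n$ points, obtained by removing vertices one at a time. For it, both quantities in the statement lie in $[1-\ve,1]$.
\end{proof}

To fit infinitely many such families into $\Z^d$, we place them in disjoint cosets. The sets $\{x\in\Z^d:3x\equiv e_1\bmod 2^m\}$, $m\geq0$, are cosets of $2^m\Z^d$. They decrease and have empty intersection. Their successive differences partition $\Z^d$ into $2^d-1$ cosets of $2^m\Z^d$ for each $m\geq1$. List these cosets as $\mathcal C_k=x_k+q_k\Z^d$, with $q_1\leq q_2\leq\cdots$. Then
\begin{equation}\label{qsum}
\sum_kq_k^{-d}=1,\qquad\sum_kq_k^{-1}=2^d-1 .
\end{equation}

Now let $(a_j)_{j\geq1}$ be any positive summable sequence, and put
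\begin{equation}\label{H}
H(z)=\sum_{j\geq1}\bigl(1-e^{-a_jz}\bigr).
\end{equation}
This is the occupancy function of Karlin's urn scheme \cite{Kar}. It is increasing, and $H(z)/z$ decreases strictly to zero. Choose $J_1<J_2<\cdots$ with
\begin{equation}\label{Jk}
\sum_{j\geq J_k}a_j\leq q_k^{-d}e^{-q_k}.
\end{equation}
For $J_k\leq j<J_{k+1}$, set $q(j)=q_k$ and $p_j=1-\exp(-q_k^{d-1}a_j)$. Form the finite list in which each of these $p_j$ occurs $q_k$ times. Its sum is less than one by \eqref{Jk}. Apply Lemma \ref{lem:colour} to this list, with $\ve$ equal to $2^{-k}$ divided by the length of the list.

The resulting sets $x_k+q_kE$, together with the \emph{remainder} of $\mathcal C_k$ which they leave uncovered, partition $\mathcal C_k$ into finitely many periodic sets. Doing this for all $k$ and discarding empty sets, we obtain a periodic partition $(W_i)$ of $\Z^d$.

\section{Estimates in the cusp}\label{sec:cusp}

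In this section $\cP$ is a displaced lattice for the partition just constructed, $F=F_\cP$, and $\xi$ is large. Implied constants may depend on $d$ and on the construction. Put $R=\xi^{1/d}$ and $\fK=R\fZ_1$. This cylinder has volume $\osig\xi$ and diameter less than $3R$. It is an $\SLR$-image of $\fZ_\xi$, and so may replace $\fZ_\xi$ in \eqref{FI}.

Let $X_1$ be the space of lattices of covolume one, with invariant probability measure $\mu$. For $L\in X_1$, let $\lambda_1\leq\cdots\leq\lambda_d$ be the successive minima. Write a shortest non-zero vector of the dual lattice as $v/h$, with $v\in\US$ and $h>0$. Thus $L$ lies in the hyperplanes $\{x:x\cdot v\in h\Z\}$, and $L\cap v^\perp$ has covolume $1/h$. The theorems of Minkowski and Mahler give $\lambda_1\cdots\lambda_d\asymp1$ and $h\asymp\lambda_d$. By rotation invariance, $\pm v$ is uniformly distributed and independent of $h$. With $s_d=\vol(\US)$ we have
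\begin{gather}
\mu\{h>T\}\sim\frac{s_d}{2d\zeta(d)}\,T^{-d}\qquad(T\to\infty),\label{htail}\\
\mu\{\lambda_1\cdots\lambda_k<\ve\}\ll\ve^d\qquad(1\leq k\leq d-1).\label{ktail}
\end{gather}
For \eqref{htail} see \cite[Proposition 7.1]{KM} and its proof. To see \eqref{ktail}, use coordinates $t_i\asymp\lambda_i/\lambda_{i+1}\ll1$ on a Siegel set. In these coordinates Haar measure is proportional to $\prod_it_i^{i(d-i)}dt_i/t_i$, and
\[
(\lambda_1\cdots\lambda_k)^d\asymp\prod_it_i^{\min(i,k)(d-\max(i,k))}.
\]
Integration over $t_k$ gives the factor $\ve^d$. It leaves a positive power of each of the other $t_i$, so the remaining integrals converge.

Define
\[
y=hR^{d-1},\qquad n=C_0\max_{0\leq k\leq d}\frac{R^k}{\lambda_1\cdots\lambda_k},\qquad \ell=2\log\xi,\qquad n^*=\ell^{d-1}n .
\]
We take $C_0=C_0(d)$ so large that $n\geq\max(\xi,y)$ and that no translate of $L$ has more than $n$ points in $\fK$. The latter is possible because $\#(L\cap\cB^d_T)\ll\prod_i(1+T/\lambda_i)$; see \cite{Henk}. There is $C_1$ such that, for $z\geq C_1\xi$,
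\begin{equation}\label{ntail}
\mu\{n>z\}\ll\xi^{d-1}z^{-d},\qquad
\mu\{n>z,\ \lambda_{d-1}>R^{1/2}\}\ll\xi^{d-3/2}z^{-d}.
\end{equation}
Indeed, $n>z$ forces $\lambda_1\cdots\lambda_k<C_0R^k/z$ for some $1\leq k\leq d-1$, and \eqref{ktail} applies. If moreover $k=d-1$ and $\lambda_{d-1}>R^{1/2}$, then $d\geq3$ and $\lambda_1\cdots\lambda_{d-2}<C_0R^{d-3/2}/z$.

For a positive integer $q$ and $u$ uniform modulo $qL$, let $Y_q=q^{d-1}\#((qL+u)\cap\fK)$. Then
\begin{equation}\label{Yq}
q\,\E Y_q=\osig\xi,\qquad q\,\PP(Y_q>0)=q\,c(qL,\fK)\leq3R/h .
\end{equation}
Put
\[
S=S(L)=\sum_{j\geq J_1}q(j)\,\E\bigl(1-e^{-a_jY_{q(j)}}\bigr),\qquad\kappa=2^d\cdot\frac{3R}h .
\]

\begin{lem}\label{lem:sandwich}
We have
\[
\int_{\{\kappa<1\}}\exp\Bigl(-\frac{S+\kappa}{1-\kappa}\Bigr)\,d\mu\ \leq\ F(\xi)\ \leq\ \int_{X_1}\exp\bigl(\min(1,\kappa)-S\bigr)\,d\mu .
\]
\end{lem}

\begin{proof}
Let $L=\Z^dM$ and $c_i=c(W_iM,\fK)$. Consider a piece $W_i=x_k+qE$, where $q=q_k$ and $E$ belongs to $p_j$. A uniformly random translate of $W_iM$ has the form $q(E+m)M+u$, with $m\in\Z^d$ uniform modulo the period of $E$ and $u$ uniform in a fundamental domain of $qL$. It meets $\fK$ exactly when $m\in\mathcal A_u-E$, where
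\[
\mathcal A_u=\{m'\in\Z^d:qm'M+u\in\fK\}.
\]
This set is convex, and $(1-p_j)^{\#\mathcal A_u}=e^{-a_jY_q}$. By Lemma \ref{lem:colour}, $c_i$ differs from $\E(1-e^{-a_jY_q})$ by at most $\ve\,\PP(Y_q>0)$.

By the choice of $\ve$, the sum of all these errors is at most $\min(1,3R/h)$. By \eqref{qsum} and \eqref{Yq}, the remainders contribute at most $(2^d-1)3R/h$ to $\sum_ic_i$. Also $c_i\leq c(L,\fK)\leq\kappa$ for each $i$. In \eqref{FI} we now use $1-c_i\leq e^{-c_i}$, and $1-c_i\geq e^{-c_i/(1-\kappa)}$ when $\kappa<1$. This gives the stated bounds for $F_I$, with $S$ replaced by the corresponding partial sum. Let $I\to\infty$.
\end{proof}

Let $U(z)=\xi H(z)/z$, which is decreasing in $z$. Let $A(v,t)$ be the $(d-1)$-volume of $\{x\in\fZ_1:x\cdot v=t\}$. The main contribution to $F$ will come from
\[
\cM=\{L\in X_1:h>R\log\xi,\ \lambda_{d-1}\leq R^{1/2}\}.
\]

\begin{lem}\label{lem:S}
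For all $L\in X_1$,
\begin{equation}\label{Scrude}
\osig\,U(n^*)-O(1)\leq S\leq\osig\,U(\osig y/3).
\end{equation}
If $H$ is regularly varying of index $\eta\in(0,1)$, then uniformly on $\cM$ as $\xi\to\infty$,
\begin{equation}\label{Sfine}
S=\bigl(\beta(v)+o(1)\bigr)U(y)+o(1),\qquad\text{where }\ \beta(v)=\int_\R A(v,t)^\eta\,dt\asymp1 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Jk}, the $a_j$ with $q(j)>\ell$ have sum at most $\xi^{-2}$. By \eqref{Yq} these indices contribute $O(1/\xi)$ to $S$. Together with the indices $j<J_1$, they contribute $O(1+z\xi^{-2})$ to $H(z)$. Call all other indices \emph{active}.

The function $(1-e^{-at})/t$ is decreasing. For $q\leq\ell$ we have $Y_q\leq n^*$, and hence
\[
q\,\E(1-e^{-aY_q})\geq\osig\xi\,\frac{1-e^{-an^*}}{n^*}.
\]
Summing over the active indices and using $n^*\geq\xi$ gives the lower bound in \eqref{Scrude}. For any $q$, Jensen's inequality on the event $Y_q>0$ gives
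\[
q\,\E(1-e^{-aY_q})\leq\osig\xi\,\frac{1-e^{-at}}t,\qquad t=\E(Y_q\mid Y_q>0).
\]
By \eqref{Yq}, $t\geq\osig y/3$. This proves the upper bound.

Now let $L\in\cM$ and $q\leq\ell$. Vectors of $L$ outside $v^\perp$ have length at least $h$, so the first $d-1$ minima are attained in $L'=L\cap v^\perp$. Thus $qL'$ has covolume $q^{d-1}/h$ and a fundamental cell of diameter $O(\ell R^{1/2})$.

At most one of the hyperplanes carrying $qL+u$ meets $\fK$. Write it as $\{x\cdot v=Rt\}$. Then $t$ has constant density $R/(qh)$ on the interval $I_v=\{x\cdot v:x\in\fZ_1\}$. The section of $\fK$ by this hyperplane is convex, with volume $R^{d-1}A(v,t)$ and diameter less than $3R$. The cells meeting its boundary have total volume $O(\ell R^{d-3/2})$. Therefore
\[
|Y_q-yA(v,t)|\leq\delta y,\qquad\delta=O(\ell R^{-1/2}).
\]
We sum over the active indices, noting that $R/h=\xi/y<1/\log\xi$. Up to an error $o(1)$, $S$ then lies between the two values
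\[
\frac\xi y\int_{I_v}H\bigl(y\max\{A(v,t)\pm\delta,0\}\bigr)\,dt .
\]
Since $H$ is monotone, $H(sy)/H(y)\to s^\eta$ uniformly for $s$ in bounded subsets of $[0,\infty)$. This gives \eqref{Sfine}. Finally $\beta(v)\asymp1$, because $A$ is bounded, $|I_v|<3$ and $\int A(v,t)\,dt=\osig$.
\end{proof}

\begin{prop}\label{prop:tail}
Let $H$ be regularly varying of index $\eta\in(0,1)$. Put $\alpha=d/(1-\eta)$, and let $Z$ be the inverse function of $z\mapsto z/H(z)$. Then
\[
F(\xi)\sim C_{d,\eta}\,\frac{\xi^{d-1}}{Z(\xi)^d},\qquad
C_{d,\eta}=\frac{\Gamma(1+\alpha)}{2d\zeta(d)}\int_{\US}\beta(v)^{-\alpha}\,dv .
\]
\end{prop}

\begin{proof}
The function $Z$ is regularly varying of index $\alpha/d>1$, so the main term is $\xi^{d-1-\alpha+o(1)}$. We first show that, for each fixed $\theta>0$,
\begin{equation}\label{except}
\int_{X_1\setminus\cM}e^{-\theta U(n^*)}\,d\mu\ll\xi^{d-1-\alpha-1/4}.
\end{equation}
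Fix $0<\ve<1/(4d)$ with $\alpha/d-\ve>1$, and put $z=\xi^{\alpha/d-\ve}$. If $n\leq z$, then $U(n^*)\geq\xi^{\ve(1-\eta)-o(1)}$, and the integrand is smaller than any power of $\xi$. If $L\notin\cM$ and $\lambda_{d-1}\leq R^{1/2}$, then $h\leq R\log\xi$, so $n\ll\xi\log\xi$ and again $n\leq z$. The remaining lattices have $n>z$ and $\lambda_{d-1}>R^{1/2}$, and \eqref{ntail} gives \eqref{except}.

Next, for fixed $\theta>0$,
\[
\int_{X_1}e^{-\theta U(y)}\,d\mu=\int_0^\infty\theta e^{-\theta t}\,\mu\{U(y)<t\}\,dt .
\]
The range $t>\xi^{1/2}$ is negligible. For smaller $t$, the condition $U(y)<t$ means $h>R^{1-d}Z(\xi/t)$. In that range $(Z(\xi)/Z(\xi/t))^d\ll1+t^{\alpha+1}$ by Potter's bounds \cite[Theorem 1.5.6]{BGT}, and for fixed $t$ this ratio tends to $t^\alpha$. By \eqref{htail} and dominated convergence,
\begin{equation}\label{laplace}
\int_{X_1}e^{-\theta U(y)}\,d\mu\sim\frac{s_d\,\Gamma(1+\alpha)}{2d\zeta(d)}\,\theta^{-\alpha}\,\frac{\xi^{d-1}}{Z(\xi)^d}.
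\end{equation}
By monotonicity in $\theta$, this is uniform on compact subsets of $(0,\infty)$.

Fix a small $\delta>0$. On $\cM$ we have $\kappa=o(1)$. By Lemmas \ref{lem:sandwich} and \ref{lem:S} and by \eqref{except}, $F(\xi)$ lies, up to negligible terms, between the two values
\[
(1+o(1))\int_\cM e^{-(\beta(v)\pm\delta)U(y)}\,d\mu .
\]
Since $U(y)\geq U(n^*)$, \eqref{except} allows us to extend these integrals to $X_1$. Now use \eqref{laplace} and the independence of $\pm v$ and $h$, and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\eta=(N-1)/(N+d-1)\in(0,1)$, so that $\alpha=N+d-1$. The function
\[
Z_0(\xi)=\Bigl(\frac{N(N+1)\,C_{d,\eta}\,\xi^{d-3}}{\osig f(\xi)}\Bigr)^{1/d}
\]
is regularly varying of index $1/(1-\eta)$. It has an asymptotic inverse $Z_0^\leftarrow$, of index $1-\eta$ \cite[Theorem 1.5.12]{BGT}. So $z/(\Gamma(1-\eta)Z_0^\leftarrow(z))$ has index $\eta$. Let $1/a_j$ be the value at $j$ of a positive non-decreasing asymptotic inverse of this last function. Then $a_j=j^{-1/\eta+o(1)}$ is summable, and
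\[
\mathcal N(z):=\#\{j:a_j>1/z\}\sim\frac z{\Gamma(1-\eta)Z_0^\leftarrow(z)} .
\]
By Potter's bounds and dominated convergence, as in \cite{Kar},
\[
H(z)=\int_0^\infty e^{-s}\mathcal N(z/s)\,ds\sim\Gamma(1-\eta)\mathcal N(z).
\]
Thus $H$ has index $\eta$ and $z/H(z)\sim Z_0^\leftarrow(z)$, whence $Z\sim Z_0$. Proposition \ref{prop:tail} gives
\[
F(\xi)\sim\frac{\osig\,\xi^2f(\xi)}{N(N+1)},
\]
which is regularly varying of index $-N$. By Theorem \ref{thm:limit}, both $-F'$ and $F''=\osig\oPhi_\cP$ are monotone. Two applications of the monotone density theorem \cite[Section 1.7.3]{BGT} give $F''(\xi)\sim N(N+1)\xi^{-2}F(\xi)$, that is, $\oPhi_\cP\sim f$.
\end{proof}

For instance, the sequence $a_j=j^{-s}$ with $s>1$ yields \eqref{power} with $N=1+d/(s-1)$.

\begin{proof}[Proof of Theorem \ref{thm:fast}]
We first show that, for any positive summable sequence $(a_j)$,
\begin{equation}\label{Psi}
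\log F(\xi)=-\Psi+O(\log\xi),\qquad\Psi=\inf_{z\geq\xi}\bigl(d\log z+\osig U(z)\bigr).
\end{equation}
Note that $U=O(\xi)$ and $\Psi=O(\xi)$. Given $z\geq\xi$, the lattices with $h>z\xi$ have $\kappa=O(1/\xi)$, and $S\leq\osig U(z)$ by \eqref{Scrude}. Lemma \ref{lem:sandwich} and \eqref{htail} give $F(\xi)\gg(z\xi)^{-d}e^{-\osig U(z)}$.

Conversely, $F(\xi)\ll\int e^{-\osig U(n^*)}d\mu$. By \eqref{ntail}, $\mu\{n^*\geq z\}\leq\xi^{O(1)}z^{-d}$ for all $z>0$. So each dyadic range $z/2\leq n^*<z$ contributes at most $\xi^{O(1)}e^{-\Psi}$. The interval $\xi\leq n^*\leq e^{\Psi/d}$ is covered by $O(\xi)$ such ranges, and $\mu\{n^*>e^{\Psi/d}\}\leq\xi^{O(1)}e^{-\Psi}$. This proves \eqref{Psi}.

For $b>0$ let $\psi^*(b)=\sup_{x\geq0}(\psi(x)-bx)$. This function is finite, non-negative, convex and non-increasing. Hence $b\mapsto b(1+e^{-\psi^*(b)/d})$ is an increasing homeomorphism of $(0,\infty)$ without fixed points. We may therefore define a sequence $1=b_1>b_2>\cdots$, tending to zero, and numbers $a_j$ by
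\[
\osig a_j=b_j-b_{j+1}=b_{j+1}\,e^{-\psi^*(b_{j+1})/d}.
\]
The $a_j$ decrease, and $\osig\sum_{i\geq j}a_i=b_j$. It remains to show that $\Psi=\psi(\xi)+O(\log\xi)$.

Given $z\geq\xi$, let $j$ be the first index with $a_j\leq1/(z\xi)$. For large $\xi$ we have $j\geq2$. The terms $i\geq j$ in \eqref{H} give $\osig U(z)\geq b_j\xi-1$. The inequality $a_{j-1}>1/(z\xi)$ gives $d\log z\geq\psi^*(b_j)-O(\log\xi)$. Since $b_j\xi+\psi^*(b_j)\geq\psi(\xi)$, we get $\Psi\geq\psi(\xi)-O(\log\xi)$.

For the reverse inequality let $b=\max(\psi'_+(\xi),1/\xi)$, which is at most one for large $\xi$. By concavity, $b\xi+\psi^*(b)\leq\psi(\xi)+1$. Let $j$ be the last index with $b_j\geq b$. For $i<j$ we have $\osig a_i\geq be^{-\psi^*(b)/d}$, so $j\leq1+\xi e^{\psi^*(b)/d}$. Take $z=j\xi$. Then $d\log z\leq\psi^*(b)+O(\log\xi)$. Moreover $H(z)\leq j+zb_{j+1}/\osig$, so $\osig U(z)\leq\osig+b\xi$. Hence $\Psi\leq\psi(\xi)+O(\log\xi)$.
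\end{proof}

\section{Finite unions of lattices}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We use two results of Palmer and Str\"ombergsson \cite[Theorem 1.2 and Corollary 1.4]{PS}. For every finite union of grids, the limit in \eqref{def} exists and does not depend on $\Lambda$. Moreover, it is the product of the corresponding limits for the commensurability classes.

Consider one class, with limit $F$. After splitting its grids into cosets of sublattices, we can write their union as $\Xi(x)$ for some $x\in\Gamma\backslash G$. Here $\Gamma=\SLZ\ltimes(\Z^d)^r$ and
\[
\Xi\bigl(\Gamma(1,a)M\bigr)=\bigcup_{i=1}^r\delta_i(\Z^d+a_i)M
\]
for fixed $\delta_1,\ldots,\delta_r>0$. The space $\Gamma\backslash G$ is a bundle over $X_1$ with fibre $(\R^d/\Z^d)^r$. Translating $\Xi$ by $b\in\R^d$ adds $(bM^{-1}/\delta_i)_i$ to $a$. The closure $\mathbb T$ of this set of shifts is an $\SLZ$-invariant subtorus, independent of $M$.

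The limit process is described in detail in \cite{PS}; we derive the little that we need. Let $x_\rho$ be obtained from $x$ by translating by $-\rho^{1-d}Q$ and then applying $K(v)g_\rho$, where $(Q,v)$ has law $\Lambda$. By Theorem \ref{thm:RS} its projection to $X_1$ tends to $\mu$. The laws of $x_\rho$ are therefore tight; let $\nu$ be a limit point.

Translating $x_\rho$ by a fixed $b\perp e_1$ amounts to changing $Q$ by $O(\rho^d)$, so $\nu$ is invariant under such translations. For almost every $M$ they are already dense in $\mathbb T$, because the hyperplane $e_1^\perp M^{-1}$ is orthogonal to none of the countably many non-zero vectors $\sum_im_i/\delta_i$, $m_i\in\Z^d$. Hence $\nu$ is $\mathbb T$-invariant.

Let $f$ be continuous of compact support, and let $\bar f$ be its average over $\mathbb T$. Since $\bar f(x_\rho)$ does not depend on $Q$, Theorem \ref{thm:RS} gives $\nu(f)=\nu(\bar f)=\nu_x(\bar f)$. Thus $\nu$ is unique and $\SLR$-invariant. Under $\nu$ the law of $\Xi$ is $\ASLR$-invariant, and $F(\xi)=\PP(\Xi\cap\fK=\emptyset)$ with $\fK$ as in Section \ref{sec:cusp}. By Lemma \ref{lem:mono}, $F''$ is non-increasing.

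By $\SLR$-invariance, $\nu$ is given in the coordinates $(a,M)$ by the product of Haar measure and a probability measure on the fibre. The latter is invariant under $\SLZ$ and $\mathbb T$. Let $a$ have this law, and let $m\in\Z^d$ be primitive. Then
\[
\Theta=\bigcup_{i=1}^r\delta_i(\Z+a_i\cdot m)
\]
is a stationary random subset of $\R$, whose law does not depend on $m$. Let $p(t)$ be the probability that it misses an interval of length $t$. The function $p$ is continuous and non-increasing, with $p(0)=1$ and $p(t)=0$ for $t\geq\delta_1$. Put
\begin{equation}\label{gamma}
\gamma=d(d+1)\int_0^\infty p(t)\,t^{d-1}\,dt .
\end{equation}

We now use the notation $h$, $v$, $\lambda_k$ of Section \ref{sec:cusp} for $L=\Z^dM$. Let $w(v)=|v_1|+2\|(v_2,\ldots,v_d)\|$ be the width of $\fZ_1$ in the direction $v$. If $\Xi$ misses $\fK$, then $L$ has covering radius $\gg R$. So for a small fixed $\ve>0$, both the conditional probability of this event given $L$ and the quantity $p(Rw(v)/(2h))$ vanish unless $h\geq\ve R$.

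The lattices with $h\geq\ve R$ and $\lambda_{d-1}>R^{1/2}$ satisfy $\lambda_1\cdots\lambda_{d-2}\ll R^{-3/2}$. By \eqref{ktail} they have measure $O(\xi^{-3/2})$, and there are none if $d=2$. For the other lattices with $h\geq\ve R$, the set $\Xi$ is contained in the union of hyperplanes $\{x:x\cdot v\in h\Theta\}$, and is $O(R^{1/2})$-dense in it. Here $m$ is the primitive vector corresponding to $v/h$. So $\Xi$ misses $\fK$ if these hyperplanes do, and it meets $\fK$ if they meet a concentric copy of $\fK$ shrunk by a suitable factor $1-O(R^{-1/2})$. The conditional probability of missing $\fK$ therefore lies between $p(Rw(v)/h)$ and $p((1-O(R^{-1/2}))Rw(v)/h)$. By \eqref{htail},
\[
F(\xi)\sim\frac1{2\zeta(d)\,\xi}\int_{\US}w(v)^{-d}\,dv\int_0^\infty p(t)\,t^{d-1}\,dt=\frac{\osig A_d\,\gamma}{2\xi},
\]
since $\int_{\US}w(v)^{-d}dv=d\vol\{(t,u):|t|+2\|u\|\leq1\}=2^{2-d}\osig$.

Taking the product over the classes, $F_\cP(\xi)\sim(\osig A_d/2)^N\gamma_1\cdots\gamma_N\,\xi^{-N}$. For each class the functions $F$, $-F'$ and $F''$ are non-negative and non-increasing. By the Leibniz rule the same holds for $F_\cP$. Two applications of the monotone density theorem complete the proof.
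\end{proof}

\section{A second moment bound}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $F=F_\cP$. Lemma \ref{lem:first} gives $F(0+)=1$. Since $\oPhi_\cP$ is a probability density, it follows that
\begin{equation}\label{small}
1-F(\delta)=\osig\int_0^\infty\min(t,\delta)\,\oPhi_\cP(t)\,dt=\osig\delta+o(\delta)\qquad(\delta\to0).
\end{equation}
We work in macroscopic coordinates, where the scatterers have centres $\rho^{d-1}\cP$ and radius $r=\rho^d$. By \eqref{density}, the measure which gives mass $r^{d-1}$ to each centre converges vaguely to Lebesgue measure.

Let $Q$ have a continuous density $f$ of compact support, and let $v$ be uniform and independent of $Q$. Fix a positive integer $m$, and put $\delta=\xi/m$ and $I_k=[k\delta,(k+1)\delta]$ for $0\leq k<m$. Let $\mathcal E_k$ be the event that the segment $Q+I_kv$ meets a scatterer. Applying \eqref{def} to the law of $(Q+k\delta v,v)$ gives, as $\rho\to0$,
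\begin{equation}\label{near}
\PP(\mathcal E_k)\to1-F(\delta),\qquad
\PP(\mathcal E_k\cap\mathcal E_{k+1})\to2\bigl(1-F(\delta)\bigr)-\bigl(1-F(2\delta)\bigr).
\end{equation}
The second limit is $o(\delta)$ by \eqref{small}. We claim that for $l\geq k+2$,
\begin{equation}\label{far}
\limsup_{\rho\to0}\PP(\mathcal E_k\cap\mathcal E_l)\leq\osig^2\delta^2 .
\end{equation}

Consider the event that the $k$th segment meets the scatterer at $x$ and the $l$th segment meets the scatterer at $y=x+se$, where $s>0$ and $e\in\US$. It is empty unless $x$ and $y$ lie in a fixed compact set and $s\geq\delta-2r$. Write $Q=x+z-tv$ with $z\perp v$, and let $u$ be the component of $y-x$ orthogonal to $v$. On the event we have $\|z\|<r$, $\|z-u\|<r$ and $v=e+O(r)$. Also, $t$ and $t+s$ lie within $O(r)$ of $I_k$ and $I_l$ respectively.

The volume of the admissible $z$ depends only on $\|u\|=s\sin\angle(v,e)$. Its integral over $v$ near $e$, with respect to the uniform probability measure, is
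\[
\frac{1+o(1)}{s_d\,s^{d-1}}\int_{\R^{d-1}}\vol\bigl(\cB_r^{d-1}\cap(\cB_r^{d-1}+u)\bigr)\,du
=(1+o(1))\,\frac{\osig^2r^{2(d-1)}}{s_d\,s^{d-1}} .
\]
Uniformly in $x$ and $y$, the event therefore has probability at most $r^{2(d-1)}(\osig^2g(x,y)+o(1))$, where
\[
g(x,x+se)=\frac1{s_d\,s^{d-1}}\int_{I_k\cap(I_l-s)}f(x-te)\,dt .
\]
The function $g$ vanishes for $s\leq\delta$, and is continuous with compact support. In polar coordinates one finds $\iint g\,dx\,dy=\delta^2$. Summing over the $O(r^{-2(d-1)})$ relevant pairs of centres and using vague convergence, we obtain \eqref{far}.

Let $X$ be the number of the events $\mathcal E_k$ which occur. Then $\PP(X>0)\to1-F(\xi)$ as $\rho\to0$. By \eqref{small}, \eqref{near} and \eqref{far},
\[
\lim_{\rho\to0}\E X=\osig\xi+o(1),\qquad
\limsup_{\rho\to0}\E X^2\leq\osig\xi+\osig^2\xi^2+o(1),
\]
where $o(1)$ now refers to $m\to\infty$. The Cauchy-Schwarz inequality $\PP(X>0)\geq(\E X)^2/\E X^2$ gives $1-F(\xi)\geq\osig\xi/(1+\osig\xi)$, as required.
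\end{proof}

\end{document}
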